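\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\R^{M\times N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Omb}{\overline{\Omega}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\W}{W^{1,p}(\Om;\R^M)}
\newcommand{\scp}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Gradient DiPerna--Majda measures up to the boundary]
{A short proof of the characterization of gradient DiPerna--Majda measures up to the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kr\"omer and Kru\v{z}\'{\i}k characterized the DiPerna--Majda measures generated by gradients of bounded sequences in $\W$, where $p>1$, $\Om$ is a bounded $C^1$ domain, and no boundary condition is imposed. We give a short, self-contained proof of their theorem, including its interior part. Sufficiency follows from one application of the Hahn--Banach theorem on the whole domain. Necessity follows from one cut-off estimate and one truncation inequality. No earlier characterization of Young measures, decomposition lemma or lower semicontinuity theorem is used.
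\end{abstract}

\maketitle

\section{Introduction}

A bounded sequence in $L^p$ may fail to converge strongly because it oscillates or because it concentrates. The measures of DiPerna and Majda \cite{DM} record both effects, and one would like to know which of them come from gradients. For oscillations alone, the answer is due to Kinderlehrer and Pedregal \cite{KP}. Fonseca, M\"uller and Pedregal \cite{FMP} included interior concentrations, tested with homogeneous integrands. Ka\l amajska and Kru\v{z}\'{\i}k \cite{KaKr} treated general compactifications under a Dirichlet condition. Without such a condition, further concentrations appear at the boundary. Kru\v{z}\'{\i}k \cite{Kru} studied them for the compactification by the sphere, and Kr\"omer and Kru\v{z}\'{\i}k \cite{KK} obtained the general characterization, Theorem~\ref{thm:main} below.

The proof in \cite{KK}, the only one we know of, splits measures and generating sequences into an interior part and a boundary part. The interior part is covered by the main theorems of \cite{KaKr}. The splitting and the boundary part rest on the local decomposition lemma and the semicontinuity results of \cite{Kro}. Concentrations at one boundary point are shown to form a convex set, to which the Hahn--Banach theorem is applied. General boundary measures are then approximated by atomic ones, by averaging with rotations. This scheme, which solves a homogeneous problem first and approximates afterwards, goes back to \cite{KP}. It is also the scheme of the streamlined proofs for linear growth by Kristensen and Rai\c{t}\u{a} \cite{KR} and Scalabrino \cite{Sca}.

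The purpose of this note is to give a direct proof, in which the given measure is never discretized. We separate it from a convex set of gradient measures by an integrand $h(x,s)$ that depends on $x$. The convex set is a sum $\cA+\cC$. Here $\cA$ is an explicit family of oscillations, and $\cC$ consists of all directions in which every gradient measure can be moved arbitrarily far while remaining a gradient measure. Both sets are convex by definition. Interior concentrations need not be constructed at all, and at the boundary it suffices to insert one rescaled test function at one point. For necessity, a single cut-off estimate gives all the inequalities except the one for diffuse concentrations. That one turns out to be a pointwise consequence of the Jensen-type inequality.

The individual devices are known. Separation combined with the formula for the quasiconvex envelope is the idea of \cite{KP}, and duality with $x$-dependent integrands is used systematically in \cite{Rou}. The construction in Lemma~\ref{lem:osc} is a variant of the one behind Dacorogna's relaxation theorem \cite{Da}. The rescaling in Lemma~\ref{lem:bubble} comes from \cite{Kro,KK}, and the flattening map from \cite{BM,Kru}. Lemma~\ref{lem:loc} is a blow-up argument in the style of \cite{FM}. Lemma~\ref{lem:tail} uses the Lipschitz truncation of \cite{AF}, which also underlies the decomposition lemma of \cite{FMP} and was used to construct quasiconvex functions in \cite{Zh}. What we contribute is the arrangement described in the previous paragraph.

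\section{Notation and preliminaries}

We write $B_r(x)$ for open balls in $\R^N$, $B_1:=B_1(0)$, $Y:=(0,1)^N$, and $|A|$ for the Lebesgue measure of $A$. Unless a measure is named, ``a.e.'' refers to Lebesgue measure. The constant $C$ may change from line to line.

\subsection{Global assumptions}
The following hypotheses are in force throughout.
\begin{itemize}
\item[(H1)] $1<p<\infty$, $M\ge1$ and $N\ge2$.
\item[(H2)] $\Om\subset\R^N$ is a bounded open set with $C^1$ boundary.
\item[(H3)] $\cR$ is a separable complete ring of bounded continuous functions on $\X$. Thus it is closed in the supremum norm and contains the constants and all continuous functions vanishing at infinity. Moreover, each $v_0\in\cR$ admits a continuous $\alpha:[0,\infty)\to[0,\infty)$ with $\alpha(0)=0$ and
\begin{equation}\label{uc}
|v_0(s)-v_0(t)|\le\alpha\Big(\frac{|s-t|}{1+|s|+|t|}\Big)\qquad(s,t\in\X).
\end{equation}
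\end{itemize}
In \cite{KK}, the ring is also assumed to be invariant under rotations. We do not need this.

\subsection{DiPerna--Majda measures}
Let $K=\beta_\cR\X$ be the metrizable compactification of $\X$ for which $\cR=C(K)$, and let $K_\infty:=K\setminus\X$. Our integrands belong to
\begin{align*}
\Upsilon&:=\{v\mid v(s)=v_0(s)(1+|s|^p),\ v_0\in C(K)\},\\
E&:=\{h\mid h(x,s)=h_0(x,s)(1+|s|^p),\ h_0\in C(\Omb\times K)\}.
\end{align*}
The subscript $0$ on an integrand always has this meaning. With the norm $\|h_0\|_\infty$, $E$ is a separable Banach space containing $\Upsilon$. Every continuous $v$ with $v(s)=o(|s|^p)$ at infinity lies in $\Upsilon$ and has $v_0=0$ on $K_\infty$. For $v\in\Upsilon$, $\eps>0$ and a finite measure $\lambda$ on $K$, put
\[
v^\eps(s):=v(s)+\eps(1+|s|^p),\qquad
\scp{\lambda}{v_0}:=\int_K v_0\,d\lambda,\qquad
\scp{\lambda}{v_0}_\infty:=\int_{K_\infty}v_0\,d\lambda.
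\]

Let $\sigma$ be a finite positive measure on $\Omb$ and $\hat\nu=(\hat\nu_x)_{x\in\Omb}$ a weakly$^*$ measurable family of probability measures on $K$. A bounded sequence $(U_k)\subset L^p(\Om;\X)$ \emph{generates} $(\sigma,\hat\nu)$ if
\begin{equation}\label{gen}
\int_\Om\phi\,v(U_k)\,dx\to\int_{\Omb}\phi(x)\scp{\hat\nu_x}{v_0}\,\sigma(dx)
\qquad\text{for all }\phi\in C(\Omb),\ v\in\Upsilon.
\end{equation}
Pairs obtained in this way are called \emph{DiPerna--Majda measures}. Let $\sigma=d_\sigma\,dx+\sigma_s$ be the Lebesgue decomposition. Taking $v=1$ in \eqref{gen} shows that $\scp{\hat\nu_x}{(1+|\cdot|^p)^{-1}}\,\sigma(dx)$ is Lebesgue measure on $\Om$. Hence
\begin{equation}\label{basic}
d_\sigma\ge1\ \text{ a.e.\ in }\Om,\qquad \hat\nu_x(\X)=0\ \text{ for $\sigma_s$-a.e.\ }x.
\end{equation}
Since $|\partial\Om|=0$, the measures $\sigma$ and $\sigma_s$ agree on $\partial\Om$.

\subsection{Quasiconvexity and $p$-quasi-subcritical growth from below}
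A continuous $q:\X\to\R$ is \emph{quasiconvex} if $\int_B q(a+\nabla\varphi)\,dy\ge|B|\,q(a)$ for all balls $B$, all $a\in\X$ and all $\varphi\in W^{1,\infty}_0(B;\R^M)$. The supremum $Qv$ of the quasiconvex minorants of $v\in\Upsilon$ is either quasiconvex or identically $-\infty$. For any ball or cube $\Lambda$, Dacorogna's formula \cite[Theorem~6.9]{Da} states that\footnote{In \cite{Da}, $v$ is assumed to have a quasiconvex minorant. In general, the right-hand side of \eqref{Q} is therefore the decreasing limit of $Q(\max\{v,-k\})(a)$. By rank-one convexity, this limit is either identically $-\infty$ or finite everywhere. In the second case it is a quasiconvex minorant of $v$. So \eqref{Q} also holds when $Qv\equiv-\infty$.}
\begin{equation}\label{Q}
Qv(a)=\inf\Big\{\frac1{|\Lambda|}\int_\Lambda v(a+\nabla\varphi)\,dy\ \Big|\ \varphi\in W^{1,\infty}_0(\Lambda;\R^M)\Big\}.
\end{equation}
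As $v$ is continuous with $p$-growth, any dense subset of $W^{1,p}_0(\Lambda;\R^M)$ gives the same infimum.

\begin{defn}[\cite{Kro,KK}]\label{def:qscb}
Let $x\in\partial\Om$, let $n$ be the outer unit normal at $x$, and let $D:=\{z\in B_1\mid z\cdot n<0\}$. An integrand $v\in\Upsilon$ is \emph{$p$-quasi-subcritical from below} (\emph{$p$-qscb}) \emph{at $x$} if each $\eps>0$ admits a constant $C_\eps$ with
\[
\int_D v(\nabla\psi)\,dz\ge-\eps\int_D|\nabla\psi|^p\,dz-C_\eps\qquad\text{for all }\psi\in W^{1,p}_0(B_1;\R^M).
\]
Equivalently, $\psi\mapsto\int_Dv^\eps(\nabla\psi)\,dz$ is bounded below for each $\eps>0$.
\end{defn}

\subsection{Two tools from real analysis}
Besides \eqref{Q} and the basic theory of Banach and Sobolev spaces, we use the following classical facts. They are needed only for necessity.

The first is the Lebesgue--Besicovitch theorem \cite[Sections 1.6, 1.7]{EG}. If $\lambda\ge0$ and $\tau$ are Radon measures on $\R^N$, then for $\lambda$-a.e.\ $x$, the ratio $\tau(B_r(x))/\lambda(B_r(x))$ tends, as $r\to0$, to the density at $x$ of the $\lambda$-absolutely continuous part of $\tau$. In particular, $\int_{B_r(x)}|f-f(x)|^p\,dy=o(r^N)$ for a.e.\ $x$ if $f\in L^p$.

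The second concerns the maximal function $\cM f(y):=\sup_{r>0}|B_r(y)|^{-1}\int_{B_r(y)}|f|$. There is $c=c(M,N)$ such that
\begin{gather}
|\{\cM f>L\}|\le\frac cL\int_{\R^N}|f|\,dy,\label{weak}\\
|\psi(y)-\psi(z)|\le c\,|y-z|\,\big(\cM|\nabla\psi|(y)+\cM|\nabla\psi|(z)\big)\label{lip}
\end{gather}
for all $f\in L^1(\R^N)$, $L>0$, $\psi\in C^1_c(\R^N;\R^M)$ and $y,z\in\R^N$. See \cite[Chapter~I]{St} and \cite{AF,Ha}.

\section{Results}

\begin{thm}[Kr\"omer and Kru\v{z}\'{\i}k \cite{KK}]\label{thm:main}
Under \textup{(H1)--(H3)}, a DiPerna--Majda measure $(\sigma,\hat\nu)$ is generated by the gradients of a bounded sequence in $\W$ if and only if it has the following four properties.
\begin{enumerate}
\item[(i)] For some $u\in\W$ and a.e.\ $x\in\Om$,
\[
\nabla u(x)=d_\sigma(x)\int_K\frac{s}{1+|s|^p}\,\hat\nu_x(ds).
\]
\item[(ii)] At a.e.\ $x\in\Om$, this $u$ satisfies $Qv(\nabla u(x))\le d_\sigma(x)\scp{\hat\nu_x}{v_0}$ for all $v\in\Upsilon$.
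\item[(iii)] At $\sigma$-a.e.\ $x\in\Om$, $\scp{\hat\nu_x}{v_0}_\infty\ge0$ for all $v\in\Upsilon$ with $Qv>-\infty$.
\item[(iv)] At $\sigma$-a.e.\ $x\in\partial\Om$, $\scp{\hat\nu_x}{v_0}_\infty\ge0$ for all $v\in\Upsilon$ that are $p$-qscb at $x$.
\end{enumerate}
\end{thm}

Section~\ref{sec:aux} contains two estimates that serve both implications. Necessity is proved in Section~\ref{sec:nec} and sufficiency in Section~\ref{sec:suff}.

\begin{remark}
The exceptional sets in (ii)--(iv) are independent of $v$. Letting them depend on $v$ gives the same conditions. Indeed, every $v_0$ is a uniform limit from above of elements of a fixed countable dense subset of $\cR$, the envelope $Qv$ is monotone in $v$, and increasing $v$ preserves the $p$-qscb property.
\end{remark}

\section{Auxiliary results}\label{sec:aux}

Assumption \eqref{uc} enters only through the following inequality, whose form is familiar from \cite{BL}.

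\begin{lem}\label{lem:pert}
Given $h\in E$, $x\in\Omb$ and $\eps>0$, there are $C,\delta>0$ such that
\[
|h(y,s+t)-h(x,s)|\le\eps(1+|s|^p)+C|t|^p
\]
for all $s,t\in\X$ and $y\in\Omb\cap B_\delta(x)$. In particular, for $v\in\Upsilon$,
\begin{equation}\label{pert}
v(s+t)\le v^\eps(s)+C|t|^p.
\end{equation}
\end{lem}

\begin{proof}
For $v:=h(x,\cdot)$, write
\[
v(s+t)-v(s)=\big(v_0(s+t)-v_0(s)\big)(1+|s|^p)+v_0(s+t)\big(|s+t|^p-|s|^p\big).
\]
By \eqref{uc}, there is $\eta>0$ such that this has modulus at most $\frac\eps2(1+|s|^p)$ when $|t|\le\eta(1+|s|)$. When $|t|>\eta(1+|s|)$, its modulus is at most $C|t|^p$, because $v_0$ is bounded. Finally,
\[
|h(y,s+t)-v(s+t)|\le2^p\|h_0(y,\cdot)-v_0\|_\infty(1+|s|^p+|t|^p),
\]
and the norm on the right tends to $0$ as $y\to x$.
\end{proof}

Next we move test functions from the half-ball to $\Om$. Fix $x\in\partial\Om$, with $n$ and $D$ as in Definition~\ref{def:qscb}. Near $x$, the set $\Om$ is given by $(y-x)\cdot n<b(y)$, where $b\in C^1(\R^N)$ is constant in the direction $n$, $b(x)=0$ and $\nabla b(x)=0$. The shear $\Phi(y):=y-x-b(y)n$ is a $C^1$ diffeomorphism of $\R^N$ with $\Phi(x)=0$, $\nabla\Phi(x)=I$ and $\det\nabla\Phi\equiv1$. For small $r>0$,
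\[
\Om_r:=\Phi^{-1}(rD)=\Om\cap\Phi^{-1}(B_r(0)).
\]
For $\psi\in W^{1,p}_0(B_1;\R^M)$, extended by zero, define
\[
T_r\psi(y):=r\,\psi(\Phi(y)/r)\qquad(y\in\Om).
\]
This function belongs to $\W$ and vanishes outside $\Om_r$.

\begin{lem}\label{lem:flat}
Given $h\in E$, $x\in\partial\Om$ and $\eps>0$, there are $C,r_0>0$ such that
\begin{multline*}
\Big|\int_{\Om_r}h(y,\nabla w+\nabla T_r\psi)\,dy-r^N\int_Dh(x,\nabla\psi)\,dz\Big|\\
\le\eps r^N\int_D(1+|\nabla\psi|^p)\,dz+C\int_{\Om_r}|\nabla w|^p\,dy
\end{multline*}
for all $r<r_0$, $\psi\in W^{1,p}_0(B_1;\R^M)$ and $w\in\W$.
\end{lem}

\begin{proof}
For $y\in\Om_r$, apply Lemma~\ref{lem:pert} with $\eps/2$ and
\[
s=\nabla\psi(\Phi(y)/r),\qquad t=\nabla w(y)+s\,(\nabla\Phi(y)-I).
\]
If $r$ is small, then $\nabla\Phi$ is so close to $I$ on $\Om_r$ that $C|t|^p\le2^pC|\nabla w(y)|^p+\frac\eps2|s|^p$. Integrate over $\Om_r$ and substitute $z=\Phi(y)/r$.
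\end{proof}

\section{Necessary conditions}\label{sec:nec}

Let $(u_k)$ be bounded in $\W$ and let $(\nabla u_k)$ generate $(\sigma,\hat\nu)$. Passing to a subsequence, we may assume that $u_k\to u$ weakly in $W^{1,p}$ and strongly in $L^p$. By the Lebesgue--Besicovitch theorem and the separability of $\cR$, $\sigma$-a.e.\ $x$ satisfies
\begin{equation}\label{leb}
\lim_{r\to0}\frac1{\sigma(B_r(x))}\int_{B_r(x)}\scp{\hat\nu_y}{v_0}\,\sigma(dy)=\scp{\hat\nu_x}{v_0}\qquad\text{for all }v_0\in\cR.
\end{equation}
Call such a point \emph{regular} if $x\in\Om$ and, as $r\to0$,
\[
\frac{\sigma(B_r(x))}{|B_r(x)|}\to d_\sigma(x)\in[1,\infty),\qquad\int_{B_r(x)}|\nabla u-\nabla u(x)|^p\,dy=o(r^N).
\]
Call it \emph{singular} if
\[
\hat\nu_x(\X)=0,\qquad r^N+\int_{\Om\cap B_r(x)}|\nabla u|^p\,dy=o\big(\sigma(B_r(x))\big).
\]
By the same theorem and \eqref{basic}, a.e.\ point of $\Om$ is regular and $\sigma_s$-a.e.\ point of $\Omb$ is singular. So $\sigma$-a.e.\ point is of one of these two kinds.

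\begin{lem}\label{lem:loc}
Let $x$ be regular and $a:=\nabla u(x)$, or let $x$ be singular and $a:=0$. For $v\in\Upsilon$, put
\[
m_r(v):=\inf_\varphi\int_{\Om\cap B_r(x)}v(a+\nabla\varphi)\,dy,
\]
where $\varphi\in\W$ vanishes outside a compact subset of $B_r(x)$. Then
\[
\liminf_{r\to0}\frac{m_r(v)}{\sigma(B_r(x))}\le\scp{\hat\nu_x}{v_0}.
\]
\end{lem}

\begin{proof}
Let $B=B_r(x)$ satisfy $\sigma(\partial B)=0$, which excludes only countably many $r$. Since $(1+|\nabla u_k|^p)\,dy$ converges weakly$^*$ to $\sigma$, \eqref{gen} remains true with both integrals restricted to $B$. Take $\zeta\in C^1_c(B;[0,1])$ and $\varphi:=\zeta(u_k-u)$. Then $a+\nabla\varphi=\nabla u_k+t_k$, where
\[
t_k=(a-\zeta\nabla u)-(1-\zeta)\nabla u_k+(u_k-u)\otimes\nabla\zeta.
\]
Applying \eqref{pert} and letting $k\to\infty$, we obtain
\[
m_r(v)\le\int_B\big(\scp{\hat\nu_y}{v_0}+\eps\big)\,\sigma(dy)+C\int_{\Om\cap B}|a-\zeta\nabla u|^p\,dy+C\int_B(1-\zeta)^p\,d\sigma,
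\]
with $C$ independent of $r$ and $\zeta$. Let $\zeta$ increase to $1$ on $B$. The last term disappears, and the middle one becomes $C\int_{\Om\cap B}|a-\nabla u|^p\,dy$, which is $o(\sigma(B))$ as $r\to0$. Divide by $\sigma(B)$, let $r\to0$ using \eqref{leb}, and then let $\eps\to0$.
\end{proof}

At regular points, (iii) will follow from (ii) by the next lemma, which involves no sequences.

\begin{lem}\label{lem:tail}
Let $\lambda$ be a finite positive measure on $K$ and let $a\in\X$. Suppose that $Qv(a)\le\scp{\lambda}{v_0}$ for all $v\in\Upsilon$. Then $\scp{\lambda}{v_0}_\infty\ge0$ for all $v\in\Upsilon$ with $Qv>-\infty$.
\end{lem}

\begin{proof}
Fix such a $v$ and $\eps>0$. For $L\ge1$, choose a continuous $\rho_L:\X\to[0,1]$ that equals $0$ for $|s|\le2L$ and $1$ for $|s|\ge3L$. We claim that, for some $C_*$ independent of $L$, the function
\[
g_L(s):=\rho_L(s)v^\eps(s)+C_*L^{p-1}(|s|-L)^+
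\]
satisfies
\begin{equation}\label{tail}
\int_{\R^N}g_L(\nabla\psi)\,dy\ge0\qquad\text{for all }\psi\in C^1_c(\R^N;\R^M).
\end{equation}

Let $f:=(|\nabla\psi|-L)^+$ and $A:=\{\cM f>L\}$, a bounded open set. Outside $A$ we have $|\nabla\psi|\le\cM|\nabla\psi|\le2L$, so $\rho_L(\nabla\psi)=0$ there. By \eqref{lip}, the restriction of $\psi$ to $\R^N\setminus A$ extends to a Lipschitz map $\tilde\psi$ on $\R^N$ with $|\nabla\tilde\psi|\le CL$. The map $\psi-\tilde\psi$ vanishes outside $A$, and so does its gradient a.e. Using the quasiconvexity of $Qv$ on a ball containing $A$, then \eqref{pert} and the bound $|(1-\rho_L)v^\eps|\le CL^p$, we get
\[
|A|\,Qv(0)\le\int_Av(\nabla\psi-\nabla\tilde\psi)\,dy\le\int_{\R^N}(\rho_Lv^\eps)(\nabla\psi)\,dy+CL^p|A|.
\]
Here $C$ does not depend on $L$ or $\psi$. Since $Qv(0)$ is finite and $|A|\le cL^{-1}\int f\,dy$ by \eqref{weak}, the claim follows.

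By Lemma~\ref{lem:pert} and because $p>1$, we have $g_L(s-a)-v^\eps(s)=o(|s|^p)$ at infinity. Hence $g_L(\cdot-a)\in\Upsilon$, and the corresponding function on $K$ equals $v_0+\eps$ on $K_\infty$. By \eqref{tail} and \eqref{Q}, the quasiconvex envelope of $g_L(\cdot-a)$ is nonnegative at $a$. The hypothesis therefore gives
\[
0\le\int_{\X}\frac{g_L(s-a)}{1+|s|^p}\,\lambda(ds)+\scp{\lambda}{v_0+\eps}_\infty.
\]
The integrand is bounded uniformly in $L$, since $L^{p-1}(|s|-L)^+\le|s|^p$, and it vanishes for $|s-a|\le L$. Let $L\to\infty$ by dominated convergence, and then let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, necessity]
For (i), take $v(s)=s_{ij}$ in \eqref{gen} and compare absolutely continuous parts.

If $x\in\Om$ is regular or singular, then $m_r(v)=|B_r(x)|\,Qv(a)$ for small $r$, by \eqref{Q}. So Lemma~\ref{lem:loc} gives (ii) at regular points and (iii) at singular points of $\Om$. Lemma~\ref{lem:tail} with $\lambda=d_\sigma(x)\hat\nu_x$ then gives (iii) at regular points.

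For (iv), let $x\in\partial\Om$ be singular, let $v$ be $p$-qscb at $x$, and let $\eps>0$. For small $r$ we have $\Phi(B_r(x))\subset B_{2r}(0)$. Every $\varphi$ admissible for $m_r$ is then of the form $T_{2r}\psi$ with $\psi\in W^{1,p}_0(B_1;\R^M)$: this equation defines $\psi$ on $D$, and we extend it by even reflection. Lemma~\ref{lem:flat} with $h=v^{2\eps}$ and $w=0$ yields
\[
\int_{\Om_{2r}}v^{2\eps}(\nabla\varphi)\,dy\ge(2r)^N\int_Dv^\eps(\nabla\psi)\,dz\ge-Cr^N,
\]
with $C$ independent of $r$ and $\varphi$. On $\Om_{2r}\setminus B_r(x)$, the integrand on the left is the constant $v^{2\eps}(0)$. Hence $m_r(v^{2\eps})\ge-Cr^N$. As $x$ is singular, Lemma~\ref{lem:loc} gives $\scp{\hat\nu_x}{v_0}_\infty=\scp{\hat\nu_x}{v_0}\ge-2\eps$. Let $\eps\to0$.
\end{proof}

\section{Sufficient conditions}\label{sec:suff}

We regard a DiPerna--Majda measure $(\sigma,\hat\nu)$ and a map $w\in\W$ as elements $\mu$ and $[w]$ of the dual space $E^*$:
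\[
\mu(h):=\int_{\Omb}\scp{\hat\nu_x}{h_0(x,\cdot)}\,\sigma(dx),\qquad[w](h):=\int_\Om h(x,\nabla w)\,dx.
\]
Let $\cG$ be the weak$^*$ closure of $\{[w]\mid w\in\W\}$.

It suffices to prove that (i)--(iv) imply $\mu\in\cG$. Indeed, $\|[w]\|=[w](1+|\cdot|^p)$, so each point of $\cG$ lies in the weak$^*$ closure of a norm-bounded set of elements $[w]$. The weak$^*$ topology is metrizable on bounded sets. Thus $\mu\in\cG$ is the weak$^*$ limit of a sequence $[w_k]$ with $(\nabla w_k)$ bounded in $L^p$, and this gives \eqref{gen}. After we subtract the mean of $w_k$ on each of the finitely many components of $\Om$, the sequence is bounded in $W^{1,p}$ by Poincar\'e's inequality.

\subsection{Oscillations in the interior}
We write $Qh(x,\cdot)$ for the quasiconvex envelope of $h(x,\cdot)$.

\begin{lem}\label{lem:osc}
For every $u\in\W$ there is a nonempty convex set $\cA\subset\cG$ such that
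\[
\inf_{\omega\in\cA}\omega(h)=\int_\Om Qh(x,\nabla u(x))\,dx\in[-\infty,\infty)\qquad\text{for all }h\in E.
\]
\end{lem}

\begin{proof}
Fix a sequence $(\varphi_j)_{j\ge1}\subset C^1_c(Y;\R^M)$ that is dense in $W^{1,p}_0(Y;\R^M)$. For $h\in E$, define $\bar h_j\in L^1(\Om)$ by
\[
\bar h_j(x):=\int_Yh\big(x,\nabla u(x)+\nabla\varphi_j(y)\big)\,dy.
\]
Let $\cA$ consist of the functionals
\[
\omega(h)=\sum_{j=1}^m\int_\Om\theta_j\,\bar h_j\,dx,
\]
where $m\ge1$ and $\theta_1,\dots,\theta_m:\Om\to[0,1]$ are measurable with sum $1$. This set is convex. For fixed $m$, the least value of $\omega(h)$ is $\int_\Om\min_{j\le m}\bar h_j\,dx$. By \eqref{Q}, $\min_{j\le m}\bar h_j(x)$ decreases to $Qh(x,\nabla u(x))$ as $m\to\infty$. The formula for the infimum follows by monotone convergence.

It remains to show that each such $\omega$ lies in $\cG$. Approximate $u$ in $W^{1,p}$ by maps in $C^1(\Omb;\R^M)$, so that each $\bar h_j$ converges in $L^1$. Approximate $(\theta_1,\dots,\theta_m)$ a.e.\ by mollification, after extending it by $(1,0,\dots,0)$ outside $\Om$. The resulting functionals converge weakly$^*$ to $\omega$. As $\cG$ is closed, we may thus assume that $\nabla u$ and the $\theta_j$ are continuous on $\Omb$.

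Consider the cubes $P\subset\Om$ of the grid of side $1/k$, with centers $x_P$. Divide each $P$ into $k^N$ cubes $z+k^{-2}Y$. Assign $\lfloor k^N\theta_j(x_P)\rfloor$ of these to each index $j$, using none twice. On a cube assigned to $j$, set
\[
w_k(x):=k^{-2}\varphi_j(k^2(x-z)),
\]
and set $w_k:=0$ on the rest of $\Om$. Then $w_k\in C^1_c(\Om;\R^M)$, and the gradients $\nabla w_k$ are uniformly bounded. Each $h\in E$ is uniformly continuous on bounded sets, so
\[
\int_Ph(x,\nabla u+\nabla w_k)\,dx=|P|\Big(\sum_{j=1}^m\theta_j(x_P)\bar h_j(x_P)+o(1)\Big)
\]
as $k\to\infty$, uniformly in $P$. The part of $\Om$ not covered by the cubes $P$ has measure tending to $0$. Summing over $P$ gives $[u+w_k](h)\to\omega(h)$.
\end{proof}

\subsection{Concentrations at the boundary}
Define
\[
\cC:=\{\gamma\in E^*\mid\cG+t\gamma\subset\cG\text{ for all }t>0\}.
\]
This set contains $0$ and is stable under sums and positive multiples. It is therefore a convex cone.

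\begin{lem}\label{lem:bubble}
If $h\in E$ and $\gamma(h)\ge0$ for all $\gamma\in\cC$, then $h(x,\cdot)$ is $p$-qscb at $x$ for every $x\in\partial\Om$.
\end{lem}

\begin{proof}
Suppose that $v:=h(x,\cdot)$ is not $p$-qscb at $x$. Then $\int_Dv^\eps(\nabla\psi_k)\,dz\to-\infty$ for some $\eps>0$ and some $\psi_k\in W^{1,p}_0(B_1;\R^M)$. This forces
\[
e_k:=\int_D(1+|\nabla\psi_k|^p)\,dz\to\infty.
\]
The functionals
\[
\gamma_k(g):=\frac1{e_k}\int_Dg(x,\nabla\psi_k(z))\,dz\qquad(g\in E)
\]
have norm $1$, so along a subsequence they converge weakly$^*$ to some $\gamma\in E^*$. By the choice of $\psi_k$, $\gamma(h)\le-\eps$. We obtain a contradiction by showing that $\gamma\in\cC$.

Let $t>0$ and $w\in\W$, and put $r_k:=(t/e_k)^{1/N}\to0$. For $g\in E$, $\eta>0$ and large $k$, Lemma~\ref{lem:flat} gives
\[
\big|[w+T_{r_k}\psi_k](g)-[w](g)-t\gamma_k(g)\big|\le\eta t+C\int_{\Om_{r_k}}(1+|\nabla w|^p)\,dy,
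\]
with $C$ independent of $k$. The last integral tends to $0$ and $\eta$ is arbitrary. So $[w+T_{r_k}\psi_k]$ converges weakly$^*$ to $[w]+t\gamma$, which therefore lies in $\cG$. The elements $[w]$ are dense in $\cG$, and hence $\cG+t\gamma\subset\cG$.
\end{proof}

\subsection{The separation argument}

\begin{proof}[Proof of Theorem~\ref{thm:main}, sufficiency]
Assume (i)--(iv), and let $\cA$ be given by Lemma~\ref{lem:osc} for the map $u$ in (i). The set $\cA+\cC$ is convex, and its weak$^*$ closure is contained in $\cG$. Suppose that $\mu\notin\cG$. The Hahn--Banach theorem then provides $h\in E$ with
\[
\mu(h)<\inf_{\omega\in\cA}\omega(h)+\inf_{\gamma\in\cC}\gamma(h).
\]
Both infima must be finite, and the second is $0$ because $\cC$ is a cone. By Lemmas~\ref{lem:osc} and~\ref{lem:bubble},
\begin{equation}\label{sep}
\mu(h)<\int_\Om Qh(x,\nabla u(x))\,dx,
\end{equation}
and $h(x,\cdot)$ is $p$-qscb at $x$ for every $x\in\partial\Om$.

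We claim that $H(x):=\scp{\hat\nu_x}{h_0(x,\cdot)}$ is nonnegative $\sigma_s$-a.e. By \eqref{basic}, we have $H(x)=\scp{\hat\nu_x}{h_0(x,\cdot)}_\infty$ for $\sigma_s$-a.e.\ $x$. On $\partial\Om$, the claim thus follows from (iv). For the interior, note that the integral in \eqref{sep} is finite. So $Qh(y,\cdot)>-\infty$ for a.e.\ $y\in\Om$, and hence for a dense set of $y$. At any $x\in\Om$ where (iii) holds, $\scp{\hat\nu_x}{h_0(y,\cdot)}_\infty\ge0$ for all these $y$. Letting $y\to x$ proves the claim.

The claim and (ii), applied at $x$ to $v=h(x,\cdot)$, now give
\[
\mu(h)=\int_\Om H(x)\,d_\sigma(x)\,dx+\int_{\Omb}H(x)\,\sigma_s(dx)\ge\int_\Om Qh(x,\nabla u(x))\,dx.
\]
This contradicts \eqref{sep}. Hence $\mu\in\cG$.
\end{proof}

\end{document}
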